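\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ii}{\mathrm{i}}

\title{Separation of stationary time series at the optimal rate without knowing their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Second order blind source separation (BSS) aims to recover $p$ uncorrelated stationary time series from $T$ observations of their linear mixtures. The accuracy of the standard method, SOBI, depends on the lags that the user selects. In this paper we determine what accuracy is possible at all. If the sources are Gaussian with known $T\times T$ covariance matrices $\Sigma_1,\dots,\Sigma_p$, the amount of source $j$ left in the estimate of source $i$ cannot be of smaller order than $\{\tr(\Sigma_i^{-1}\Sigma_j)\}^{-1/2}$. We prove that one estimate, which uses no lags and no knowledge of the spectra, attains this order for all pairs of sources at once. The result holds for a wide class of MA$(\infty)$ sources with any distinct doubling spectral densities. These need not be continuous, and they may have poles and zeros of unknown number, location and order. The optimal rate can be an arbitrarily high power of $T$ in models where SOBI, with any choice of lags, is slower than root-$T$. We also show that no estimate attains the bound for completely arbitrary spectra, and that for Gaussian sources with slowly varying spectra the limiting efficiency of our estimate can be made as close to one as desired.

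Keywords: Adaptive estimation; Blind source separation; Joint diagonalization; Long memory; SOBI; Superconsistency
\end{abstract}

\section{Introduction}

Blind source separation (BSS) concerns an observable $p$-variate series $x_t=\Omega z_t$, where the {\it mixing matrix} $\Omega$ and the {\it sources} in $z_t$ are both unknown. From $x_1,\dots,x_T$ one wishes to construct an {\it unmixing matrix} $\Gamma$ such that $\Gamma x_t$ gives back the sources, up to their order and scales. See \citet{ComonJutten} for an overview.

Uncorrelated stationary sources can be told apart by their spectra. AMUSE \citep{Tong} and SOBI \citep{Belouchrani} exploit this by whitening the data and diagonalizing one or several autocovariance matrices. \citet{Miettinen} derived the limiting distribution of the symmetric SOBI estimate, and they left the selection of lags as an open problem. \citet{Taskinen} choose among candidate sets of lags by means of estimated limiting variances, and \citet{Pan} review later work. Behind the selection of lags there is a more basic question. How accurately can the sources be separated, and how much of this accuracy is lost because their spectra are unknown?

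For well-behaved spectral densities $f_1,\dots,f_p$ the answer is classical. With Gaussian sources and known spectra, the limiting variance bound for the amount of source $j$ in the estimate of source $i$ is
\begin{equation}\label{classical}
\frac1T\,\frac{\phi_{ji}}{\phi_{ij}\phi_{ji}-1},\qquad\text{where}\quad \phi_{ij}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{f_j}{f_i},
\end{equation}
see \citet{PhamGarat}. Estimates that reach this bound in parametric families were given by \citet{Yeredor00}, \citet{Degerine} and \citet{Tichavsky}, and \citet{Pham01a} proposed a nonparametric version based on smoothed periodograms.

A pole of $f_j$ or a zero of $f_i$ may make $\phi_{ij}$ infinite. The bound (\ref{classical}) then vanishes and no longer tells the rate. Faster rates are known in special situations. \citet{PhamCardoso} noted superefficiency when a nonstationary source is silent for a while. In fractional cointegration, the spectra follow power laws at frequency zero, and the rates are given by differences of memory parameters \citep{ChenHurvich03,ChenHurvich06,HualdeRobinson}. In the BSS literature on long memory, \citet{Lietzen} obtained rates slower than root-$T$ for AMUSE, and \citet{Abry} restored the root-$T$ rate for Gaussian fractional sources with wavelets. We know of no general result on the optimal rate when the spectra are unknown.

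In this paper we give such a result. Let $\Sigma_j$ be the covariance matrix of $T$ consecutive values of source $j$, and write
\begin{equation}\label{kappa}
\kappa_{ij}=\tr(\Sigma_i^{-1}\Sigma_j).
\end{equation}
For Gaussian sources the error for the pair $(i,j)$ is at least of order $\kappa_{ij}^{-1/2}$, even when all the spectra are known. We prove that a single estimate attains this order for every pair, with no logarithmic loss and with no model for the spectra. Apart from identifiability, we only ask that the local averages of each spectrum do not change faster than polynomially. The bound is uniform, and it holds for non-Gaussian sources with dependent innovations as well.

The estimate minimizes the joint diagonalization criterion of \citet{Pham01a} and \citet{PhamCardoso}. We apply the criterion to frequency bands that each contain a {\it fixed} number of smoothly tapered coefficients. \citet{ChenHurvich03} used one band of this kind at frequency zero, whereas we cover all frequencies with them. The spectra are then not estimated consistently anywhere, and the number of nuisance parameters is proportional to $T$, as in the problem of \citet{NeymanScott}. Our contribution is the proof that the global minimizer is nevertheless optimal in every entry.

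Section~\ref{model} presents the model and Section~\ref{estimate} the estimate. The main theorem and two lower bounds are given in Section~\ref{properties}, and Section~\ref{example} works out the rates for fractional processes. In Section~\ref{efficiency} the estimate is compared with SOBI and with the Cram\'er--Rao bound. Section~\ref{conclusion} concludes, and the proofs are collected in the Appendix.

\section{Second order source separation model}\label{model}

Let $p\ge2$ be fixed. We consider the centered MA$(\infty)$ model
\begin{equation}\label{MA}
x_t=\Omega z_t,\qquad z_t=\sum_{m=-\infty}^{\infty}\Psi_m\epsilon_{t-m},
\end{equation}
where $\Omega$ is a nonsingular $p\times p$ matrix and the matrices $\Psi_m=\mathrm{diag}(\psi_{m1},\dots,\psi_{mp})$ satisfy $\sum_m\Psi_m^2=I_p$. The innovations satisfy the following assumptions.
\begin{itemize}
\item[(A1)] The $\epsilon_t$ are iid with mean zero, covariance matrix $I_p$ and finite moments of all orders.
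\item[(A2)] $E(\epsilon_{tj}\mid\epsilon_{ti})=0$ for all $i\ne j$.
\item[(A3)] The conditional density of each $\epsilon_{tj}$, given the other components of $\epsilon_t$, is bounded by a constant.
\end{itemize}
Assumption (A2) holds for independent components and also for the sign-symmetric innovations of \citet{Miettinen}. The sources are thus uncorrelated but not necessarily independent. We call them {\it Gaussian} if $\epsilon_t\sim N_p(0,I_p)$.

The spectral density of source $j$ is $f_j(\theta)=|\sum_m\psi_{mj}e^{\ii m\theta}|^2$. Frequencies are points of the circle, $|\theta-\theta'|$ is their distance on it, and integrals without limits are over $[-\pi,\pi]$. A sample of length $T$ resolves frequencies at scale $1/T$, so we consider the local averages
\[
\bar f_j(\theta)=T\int_{\theta-1/(2T)}^{\theta+1/(2T)}f_j(\omega)\,d\omega .
\]
Our only regularity assumption on the spectra is that, for some $L\ge1$ and $a\ge0$,
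\begin{itemize}
\item[(A4)] $\bar f_j(\theta)\le L(1+T|\theta-\theta'|)^a\,\bar f_j(\theta')$ for all $j$, $\theta$ and $\theta'$.
\end{itemize}
The estimate will not use $L$ or $a$, and the spectra may change with $T$.

A density is called {\it doubling} if doubling the length of an arc, with the center kept fixed, increases its mass at most by a fixed factor. By iteration, a doubling density satisfies (A4) for all $T$ with the same $L$ and $a$. Every measurable density that lies between two positive constants is doubling, and so are the spectra of ARMA, ARFIMA and Gegenbauer processes, invertible or not. Assumption (A4) also allows autoregressive roots at distance $1/T$ from the unit circle.

To measure the error of a nonsingular $\hat\Gamma$, order the rows of $\hat\Gamma\Omega$ so that the absolute product of the diagonal elements is maximal, and then divide each row by its diagonal element. We call a matrix obtained in this way {\it normalized} and denote it by $\hat G$. Up to scale, the $i$th estimated source is $z_{ti}+\sum_{j\ne i}\hat G_{ij}z_{tj}$. Notice that $\kappa_{ij}^{1/2}\hat G_{ij}$ does not depend on the scales of the sources.

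\section{A BSS estimate based on narrow frequency bands}\label{estimate}

\subsection{Local cosine coefficients}

Fix $\eta\in(0,1/2]$ and an infinitely differentiable taper $h$ that vanishes outside $[-\eta,1+\eta]$ and satisfies
\[
h(1-u)=h(u)\ \text{ for all }u,\qquad h(u)^2+h(-u)^2=1\ \text{ for }|u|\le1/2 .
\]
Let $N$ be the largest integer with $N+2\lceil\eta N\rceil\le T$, and put $u_t=(t-\lceil\eta N\rceil-1/2)/N$. The local cosine functions \citep{CoifmanMeyer} are
\[
w_k(t)=\sqrt{2/N}\;h(u_t)\cos(N\theta_ku_t),\qquad \theta_k=\pi(k-1/2)/N,\quad k=1,\dots,N .
\]
They vanish outside $\{1,\dots,T\}$. They are also orthonormal: a product of two of the cosines is even about $u=0$ and $u=1$, so folding the sum at these points removes the taper and leaves the usual discrete cosine basis.

Fix an integer $n\ge8p$, and divide the first $nB$ indices $k$ into $B=\lfloor N/n\rfloor$ {\it bands} of $n$ consecutive indices. Let $X_b$ be the $n\times p$ matrix with rows $\sum_tw_k(t)x_t'$ for $k$ in band $b$. Then $X_b=Z_b\Omega'$, where $Z_b$ is formed in the same way from $z_t$. We write $Z_{jb}$ for the $j$th column of $Z_b$ and call $d_{jb}=E|Z_{jb}|^2$ the {\it band power} of source $j$.

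\subsection{Joint diagonalization of the band covariance matrices}

\begin{definition}\label{def}
The narrow band estimate $\hat\Gamma$ is a minimizer of
\[
Q(\Gamma)=\sum_{b=1}^B\sum_{i=1}^p\log|X_b\gamma_i|-B\log|\det\Gamma|
\]
over all nonsingular matrices $\Gamma=(\gamma_1,\dots,\gamma_p)'$.
\end{definition}

With $S_b=X_b'X_b$, the function $2Q$ differs by a constant from
\[
\sum_b\{\log\det\mathrm{diag}(\Gamma S_b\Gamma')-\log\det(\Gamma S_b\Gamma')\},
\]
the joint diagonalization criterion of \citet{Pham01b}. There is no whitening constraint. For large $T$ every $X_b$ has full column rank almost surely, by Lemma~\ref{moments} in the Appendix. The criterion does not depend on the scales of the rows, and for rows of unit length it tends to infinity as $\det\Gamma\to0$. A minimizer therefore exists, and we take any measurable choice. The set of minimizers is affine equivariant.

\section{Asymptotical properties of the estimate}\label{properties}

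Gaussian sources with proportional spectra cannot be separated. A uniform bound therefore needs a quantitative identifiability condition. We assume that, for some $\delta>0$,
\begin{itemize}
\item[(A5)] for all $i\ne j$ and all real $\ell$, at least $\delta B$ bands satisfy $|\log(d_{jb}/d_{ib})-\ell|\ge\delta$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Assume (A1)--(A3). For all $L$, $a$, $\delta$ and $\alpha>0$ there are constants $C$ and $T_0$ such that
\[
P\left(|\hat G_{ij}|\le C\kappa_{ij}^{-1/2}\ \text{ for all }i\ne j\right)\ge1-\alpha
\]
for every $T\ge T_0$ and every model (\ref{MA}) that satisfies (A4) and (A5) at sample size $T$. The constants depend only on $L,a,\delta,\alpha$, on $p,n,h$, and on the law of $\epsilon_t$.
\end{theorem}

Any fixed choice of $n$ and $h$, for example $n=8p$, thus serves all these models. The size of $\kappa_{ij}$ is easily read from the spectra. We write $\asymp$ when the ratio of the two sides lies between positive constants.

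\begin{lemma}\label{size}
Under (A4) and for large $T$, $\ \kappa_{ij}\asymp T\int\bar f_j/\bar f_i$.
\end{lemma}

For fixed spectra, (A5) asks for nothing more than identifiability.

\begin{corollary}\label{fixed}
Assume (A1)--(A3), and let $f_1,\dots,f_p$ be fixed doubling densities, no two of which agree almost everywhere. Then $\hat G_{ij}=O_p(\kappa_{ij}^{-1/2})$ for all $i\ne j$. In particular $\hat G_{ij}=O_p(T^{-1/2})$, and $\hat G_{ij}=o_p(T^{-1/2})$ if $\int_{\{f_j>0\}}f_j/f_i=\infty$.
\end{corollary}

A standard two-point argument shows that the order in Theorem~\ref{main} cannot be improved for any pair, even by someone who knows the spectra and all the other parameters. We write $e_i$ for the $i$th unit vector.

\begin{theorem}\label{lower}
Let the sources be Gaussian with any known spectral densities. Fix $i\ne j$ and $\Omega_0$, and put $\Omega_1=\Omega_0(I_p+\kappa_{ij}^{-1/2}e_ie_j')$. For every $T$ and every estimate $\hat\gamma$ of the $i$th row of the unmixing matrix,
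\[
\max_{\Omega\in\{\Omega_0,\Omega_1\}}P_\Omega\left(|\hat\gamma'\Omega e_j|\ge\tfrac12\kappa_{ij}^{-1/2}|\hat\gamma'\Omega e_i|\right)\ge\tfrac14 .
\]
\end{theorem}

Under (A4) and (A5), not knowing the spectra of Gaussian sources therefore costs at most a constant factor. This fails for arbitrary spectra. Let $p=2$, let $T\ge4$ be even, and put $q_1=T^{-1/2}(1,1,\dots,1)'$ and $q_2=T^{-1/2}(1,-1,\dots,-1)'$. Consider independent stationary Gaussian sources with
\begin{equation}\label{lines}
\Sigma_1=I_T+M^2q_rq_r',\qquad \Sigma_2=\Sigma^0+M^2T(q_1q_1'+q_2q_2'),\qquad r\in\{1,2\},
\end{equation}
where $\Sigma^0$ has spectral density $1+\frac12\cos\theta$. Let $\Omega=I_2+\tau T^{-1/2}e_1e_2'$ with $|\tau|\le1$.

\begin{theorem}\label{impossible}
In the model (\ref{lines}) with $M\ge16$, $\kappa_{12}\asymp M^2T$. If $r$ is known, $\Omega$ can be estimated with error $O_p(\kappa_{12}^{-1/2})$. If $r$ is unknown, then for every estimate $\hat\gamma$ of the first row,
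\[
\sup_{r,\tau}P\left(|\hat\gamma'\Omega e_2|\ge\tfrac M8\,\kappa_{12}^{-1/2}|\hat\gamma'\Omega e_1|\right)\ge c,
\]
where $c>0$ is an absolute constant.
\end{theorem}

The factor $M$ may be any power of $T$. In that case (A5) holds for large $T$, because by (\ref{decay}) below the spectral lines at $0$ and $\pi$ have a negligible effect on the bands away from these points. The lines can also be replaced by narrow peaks, with an arbitrarily small change in the law of the sample. Hence (A4) cannot be dropped from Theorem~\ref{main}, whichever estimate is used.

\section{An example: fractional processes}\label{example}

Let $\omega_1,\dots,\omega_K$ be distinct frequencies, and suppose that the even functions $f_j$ are of the form
\begin{equation}\label{frac}
f_j(\theta)=g_j(\theta)\prod_{m=1}^K|e^{\ii\theta}-e^{\ii\omega_m}|^{-2\mu_{jm}},\qquad \mu_{jm}<1/2,
\end{equation}
where each $g_j$ is measurable and lies between two positive constants. Positive exponents give long memory, possibly seasonal, and negative exponents give zeros. These densities are doubling, and $\bar f_j(\theta)\asymp\prod_m(|\theta-\omega_m|+1/T)^{-2\mu_{jm}}$. Lemma~\ref{size}, Corollary~\ref{fixed} and Theorem~\ref{lower} now give the following rates.

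\begin{corollary}\label{rates}
Assume (A1)--(A3) and (\ref{frac}), with no two densities equal almost everywhere. Put $\Delta_{ij}=\max_m(\mu_{jm}-\mu_{im})$. Then
\[
\hat G_{ij}=\begin{cases}
O_p(T^{-1/2}),&\Delta_{ij}<1/2,\\
O_p((T\log T)^{-1/2}),&\Delta_{ij}=1/2,\\
O_p(T^{-\Delta_{ij}}),&\Delta_{ij}>1/2 .
\end{cases}
\]
For Gaussian sources these rates are optimal.
\end{corollary}

For $K=1$ and $\omega_1=0$, the last line is the familiar rate of fractional cointegration. Here the number, the locations and the exponents of the singularities are all unknown, and none of them is estimated. The exponents of different sources may coincide, and both $\hat G_{ij}$ and $\hat G_{ji}$ may converge faster than root-$T$.

Differencing the data $k$ times leaves $\Omega$ unchanged and multiplies each spectrum by $|1-e^{\ii\theta}|^{2k}$. After enough differencing, the upper bounds therefore apply also to series with an unknown mean or polynomial trend and to integrated sources.

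\section{Efficiency comparisons}\label{efficiency}

\subsection{Estimates based on whitening}

AMUSE and both the deflation-based and the symmetric SOBI estimates make $\hat\Gamma\hat S_0\hat\Gamma'$ diagonal, where $\hat S_0=T^{-1}\sum_tx_tx_t'$. \citet{Cardoso} observed that this constraint limits the attainable variance. With long memory, the same argument limits the rate.

\begin{theorem}\label{sobi}
Let $p=2$, $1/4<\mu<1/2$ and $m\ge1$, and let the sources be Gaussian with
\[
f_1(\theta)\propto|1-e^{\ii\theta}|^{-2\mu}|1+e^{\ii\theta}|^{2m},\qquad
f_2(\theta)\propto|1-e^{\ii\theta}|^{-2\mu}|1+e^{2\ii\theta}|^{2m}.
\]
For the narrow band estimate, $|\hat G_{12}|+|\hat G_{21}|=O_p(T^{-m})$. For every nonsingular estimate that makes $\hat\Gamma\hat S_0\hat\Gamma'$ diagonal, $T^{1-2\mu}(|\hat G_{12}|+|\hat G_{21}|)$ is bounded away from zero in probability.
\end{theorem}

The second statement covers every rule for selecting or weighting the lags of a whitened SOBI estimate, including rules that depend on the data or on the true spectra.

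\subsection{Asymptotic efficiency}

For Gaussian sources with known spectra, the information matrix for the elements $(i,j)$ and $(j,i)$ has diagonal entries $\kappa_{ij},\kappa_{ji}$ and off-diagonal entry $T$. The Cram\'er--Rao bound for the element $(i,j)$ is therefore
\[
V_{ij}=\frac{\kappa_{ji}}{\kappa_{ij}\kappa_{ji}-T^2},
\]
see \citet{Yeredor10}. We can compare the estimate with $V_{ij}$ itself when the spectra, which may depend on $T$, vary slowly in the following sense.
\begin{itemize}
\item[(A6)] The $f_j$ are positive, and $\sup_{|\theta-\theta'|\le M/T}|f_j(\theta)/f_j(\theta')-1|\to0$ as $T\to\infty$, for every $M$.
\end{itemize}
Fixed positive continuous densities satisfy (A6). So does an AR(1) source with coefficient $1-T^{-\beta}$, $0<\beta<1$, for which the rate can be faster than root-$T$.

\begin{theorem}\label{clt}
Let the sources be Gaussian, and assume (A4)--(A6) with fixed $L$, $a$ and $\delta$. Then $\kappa_{ij}/(T\phi_{ij})\to1$, $\liminf\phi_{ij}\phi_{ji}>1$, and
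\[
\frac{\hat G_{ij}}{\sqrt{\Lambda_{ij}V_{ij}}}\to_dN(0,1),\qquad\text{where}\quad
\Lambda_{ij}=(1+2\eta)\,\frac n{n-2}\left(1+\frac4{n(\phi_{ij}\phi_{ji}-1)}\right).
\]
\end{theorem}

A small $\eta$ and a large $n$ bring the limiting efficiency $1/\Lambda_{ij}$ as close to one as desired. The estimate with this choice still has the optimal rate in all the models of Theorem~\ref{main}.

\section{Concluding remarks}\label{conclusion}

For doubling spectra, and more generally under (A4) and (A5), the optimal rate of second order source separation is $\{\tr(\Sigma_i^{-1}\Sigma_j)\}^{-1/2}$, whether or not the spectra are known. No selection of lags gives SOBI this rate in general. Joint diagonalization over frequency bands of fixed size does.

The results have some limits. The dimension $p$ is fixed, and the spectra are kept apart by (A5). The theorems concern the global minimizer of $Q$, and we have not proved that the algorithm of \citet{Pham01b} finds it. The lower bounds are for Gaussian sources, so methods that also use non-Gaussianity may do better for other innovations. Finally, outside (A6) we have determined the optimal order of the error but not the optimal constant.

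\section*{Appendix}

Throughout, $T$ is large, and $c$ and $C$ are positive constants that depend only on the quantities listed in Theorem~\ref{main}. We write $\|q\|_f^2=(2\pi)^{-1}\int|q|^2f$ and $\hat w_k(\theta)=\sum_tw_k(t)e^{\ii t\theta}$. Repeated summation by parts gives, for every $R$,
\begin{equation}\label{decay}
|\hat w_k(\theta)|\le C_R\sqrt T\,\big(1+T\big||\theta|-\theta_k\big|\big)^{-R},\qquad|\theta|\le\pi .
\end{equation}
If $f$ satisfies (A4) and $R\ge a+2$, then
\begin{equation}\label{smooth}
T\int(1+T|\theta-\theta_0|)^{-R}f(\theta)^s\,d\theta\le C\bar f(\theta_0)^s,\qquad s\in\{1/2,1\}.
\end{equation}
For $s=1$ this follows by covering the circle with arcs of length $1/T$, and the case $s=1/2$ then follows from the Cauchy--Schwarz inequality.

\bigskip
\noindent{\bf Proof of Lemma~\ref{size}}

\medskip\noindent
Let $K_j(\theta)=\sup|q(\theta)|^2/\|q\|_{f_j}^2$, where the supremum is over all nonzero $q(\theta)=\sum_{t=1}^Tc_te^{\ii t\theta}$ with complex coefficients. We show that
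\begin{equation}\label{christoffel}
K_j(\theta)\asymp T/\bar f_j(\theta).
\end{equation}
For doubling weights, such estimates of the Christoffel function are due to \citet{MastroianniTotik}.

Drop the index $j$ and fix $\theta_0$. Put $r=\lceil a/2\rceil+1$, $m=\lfloor T/r\rfloor$ and $J(\theta)=(m^{-1}\sum_{l=0}^{m-1}e^{\ii l(\theta-\theta_0)})^r$. Then $J$ has degree less than $T$, $J(\theta_0)=1$ and $|J(\theta)|\le C(1+T|\theta-\theta_0|)^{-r}$. The choice $q=e^{\ii\theta}J$ and (\ref{smooth}) give the lower bound in (\ref{christoffel}).

For the upper bound, take any $q$ and let $\theta^*$ maximize $|qJ|$. Up to a factor of modulus one, $qJ$ is a trigonometric polynomial of degree at most $T$. By Bernstein's inequality, $|qJ|\ge|q(\theta_0)|/2$ on the arc of length $1/T$ centered at $\theta^*$. Hence, by (A4),
\[
\|q\|_f^2\ge c|q(\theta_0)|^2(1+T|\theta^*-\theta_0|)^{2r}\bar f(\theta^*)/T\ge c|q(\theta_0)|^2\bar f(\theta_0)/T .
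\]
This proves (\ref{christoffel}).

With $v=(e^{\ii t\theta})_{t=1}^T$ we have $K_i(\theta)=v^*\Sigma_i^{-1}v$ and $\Sigma_j=(2\pi)^{-1}\int vv^*f_j$. Thus $\kappa_{ij}=(2\pi)^{-1}\int K_if_j\asymp T\int f_j/\bar f_i$. Since $\bar f_i$ changes by a bounded factor over a distance $1/T$, Fubini's theorem allows us to replace $f_j$ by $\bar f_j$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}}

\medskip\noindent
The elements of $\hat G$ converge at different rates, and a few bands may carry nearly all the information on one of them. We therefore compare both the mean and the fluctuation of $Q$ with one loss function $W$ over the whole parameter space. Lemmas~\ref{bands} and~\ref{moments} describe the band coefficients, Lemmas~\ref{hadamard} and~\ref{mean} bound the mean from below, and Lemma~\ref{fluct} bounds the fluctuation.

Let $\xi_b$ be the $n\times p$ matrix with columns $\xi_{jb}=d_{jb}^{-1/2}Z_{jb}$. Write $\xi_{jb}=\sum_tA_{jb}(t)\epsilon_{tj}$ with $A_{jb}(t)\in\mathbb R^n$. Let $A_{jb}$ be the matrix with columns $A_{jb}(t)$, $t\in\mathbb Z$, and let $A_j$ be obtained by stacking $A_{j1},\dots,A_{jB}$. The matrix norm $\|\cdot\|$ is the operator norm.

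\begin{lemma}\label{bands}
We have $d_{jb}\asymp\bar f_j(\theta_k)$ for $k$ in band $b$. Moreover $\|A_j\|\le C$, $A_{jb}A_{jb}'\ge cI_n$ and $|A_{jb}(t)|\le CT^{-1/2}$.
\end{lemma}

\begin{proof}
Drop the index $j$ and put $Y_k=\sum_tw_k(t)z_{tj}$. By (\ref{decay}), (\ref{smooth}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{cov}
|\Cov(Y_k,Y_l)|\le\frac1{2\pi}\int|\hat w_k\hat w_l|f\le C\,\frac{\{\bar f(\theta_k)\bar f(\theta_l)\}^{1/2}}{(1+|k-l|)^2}.
\end{equation}
Next let $q=\sum_kc_k\hat w_k$, with real $c_k$ and the sum over band $b$, so that $\|q\|_f^2=\Var(\sum_kc_kY_k)$. Orthonormality, (\ref{christoffel}), (\ref{decay}) and (A4) give
\[
|c_k|\le\frac1{2\pi}\int|q\hat w_k|\le C\|q\|_f\sqrt T\int|\hat w_k|\,\bar f^{-1/2}\le C\|q\|_f\,\bar f(\theta_k)^{-1/2}.
\]
All the eigenvalues of $\Cov(Z_{jb})$ are therefore of order $\bar f(\theta_k)$, which proves the claims on $d_{jb}$ and $A_{jb}A_{jb}'$. By (\ref{cov}) the absolute row sums of $A_jA_j'$ are bounded, so $\|A_j\|\le C$. Finally, by (\ref{smooth}), the coefficient of any $\epsilon_{tj}$ in $Y_k$ is at most $(2\pi)^{-1}\int|\hat w_k|f^{1/2}\le CT^{-1/2}\bar f(\theta_k)^{1/2}$ in absolute value.
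\end{proof}

Put
\[
\rho_{ijb}=d_{jb}/d_{ib},\qquad\tilde\kappa_{ij}=\sum_b\rho_{ijb},\qquad\nu_{ijb}=\rho_{ijb}/\tilde\kappa_{ij}.
\]
Lemmas~\ref{size} and~\ref{bands} and (A4) show that
\begin{equation}\label{rho}
\tilde\kappa_{ij}\asymp\kappa_{ij}\qquad\text{and}\qquad\rho_{ijb}\le C(1+|b-b'|)^{2a}\rho_{ijb'} .
\end{equation}
For an $n\times p$ matrix $\xi$ with smallest singular value $\sigma(\xi)$, let
\[
U(\xi)=(1+\|\xi\|)^{p+1}(1+1/\sigma(\xi))^{p+1}.
\]
For $|v|=1$, the function $\log|\xi v|$ and its partial derivatives in $(\xi,v)$ of total order at most $p+1$ are bounded in absolute value by $CU(\xi)$.

\begin{lemma}\label{moments}
\begin{itemize}
\item[(i)] $E\,U(\xi_b)^4\le C$. The same bound holds if one innovation $\epsilon_t$ is replaced by $r\epsilon_t$, $0\le r\le1$.
\item[(ii)] Let $F_1,\dots,F_B$ be smooth functions on the full rank $n\times p$ matrices, with $|F_b|\le CU$ and $|\nabla F_b|+\|\nabla^2F_b\|\le\beta_bU$. Then $\Var\{\sum_bF_b(\xi_b)\}\le C\sum_b\beta_b^2$.
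\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the following theorem of \citet{RudelsonVershynin}. If a random vector has independent components with densities bounded by $K$, then its orthogonal projection on any $n$-dimensional subspace has a density bounded by $(C_0K)^n$, where $C_0$ is an absolute constant.

Let $|v|=1$ and choose $j$ with $|v_j|\ge p^{-1/2}$. By Lemma~\ref{bands} there is a finite set $\mathcal T$ of times, not containing $t$, with $\sum_{s\in\mathcal T}A_{jb}(s)A_{jb}(s)'\ge cI_n$. Condition on all the components of the innovations except $\epsilon_{sj}$, $s\in\mathcal T$. The remaining variables are independent with bounded densities by (A3). Hence $\xi_bv$ has a bounded density, and $P(|\xi_bv|\le y)\le Cy^n$.

Let $y<1$. If $\sigma(\xi_b)\le y$ and $\|\xi_b\|\le1/y$, then $|\xi_bv|\le2y$ on a spherical cap of measure at least $cy^{2(p-1)}$. By Fubini's theorem this has probability at most $Cy^{n-2p+2}$. All the moments of $\|\xi_b\|$ are bounded, by (A1) and Rosenthal's inequality. Thus $P(\sigma(\xi_b)\le y)\le Cy^{n-2p+2}$. Since $n-2p+2>4p+4$, H\"older's inequality gives (i).

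(ii) Let $F=\sum_bF_b(\xi_b)$, and let $\partial_tF$ be its gradient with respect to $\epsilon_t$. A superscript $(t)$ means that $\epsilon_t$ is set to zero. Put $a_b(t)=\sum_j|A_{jb}(t)|^2$, so that $\sum_ba_b(t)\le C$ and $\sum_ta_b(t)=p$. The Hessian of $F$ with respect to $\epsilon_t$ has norm at most $\sum_b\beta_bU(\xi_b)a_b(t)$.

By (i), the integral of $1/\sigma(\xi_b)$ along the segment $r\epsilon_t$, $0\le r\le1$, is almost surely finite. As $\sigma$ is Lipschitz, it does not vanish on the segment. Taylor's formula and (i) therefore give
\[
F-F^{(t)}=\epsilon_t'(\partial_tF)^{(t)}+R_t,\qquad(\partial_tF)^{(t)}=\partial_tF+R_t^*,
\]
where
\[
ER_t^2+E|R_t^*|^2\le C\Big(\sum_b\beta_ba_b(t)\Big)^2\le C\sum_b\beta_b^2a_b(t).
\]
The vector $(\partial_tF)^{(t)}$ is independent of $\epsilon_t$. The Efron--Stein inequality \citep[Theorem~3.1]{BLM} now yields
\[
\Var F\le\sum_tE(F-F^{(t)})^2\le C\sum_tE|\partial_tF|^2+C\sum_b\beta_b^2 .
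\]
Finally $\sum_t|\partial_tF|^2\le\max_j\|A_j\|^2\sum_b|\nabla F_b(\xi_b)|^2$, which has mean at most $C\sum_b\beta_b^2$.
\end{proof}

The next lemma is a quantitative form of identifiability. It needs no bound on the size of the ratios $s_j/s_i$.

\begin{lemma}\label{hadamard}
Let $s=(s_1,\dots,s_p)$ be a random vector with positive components such that $P(|\log(s_j/s_i)-\ell|\ge\delta')\ge\delta'$ for some $\delta'>0$, all $i\ne j$ and all $\ell$. For a normalized $G$ put
\[
H(s)=\frac12\sum_i\log\Big(\sum_jG_{ij}^2\frac{s_j}{s_i}\Big)-\log|\det G| .
\]
Then $\sum_iE\log(\sum_jG_{ij}^2s_j/s_i)\le C\,EH(s)$, where $C$ depends only on $p$ and $\delta'$.
\end{lemma}

\begin{proof}
Let $O(s)$ be the matrix $G\,\mathrm{diag}(s)^{1/2}$ with its rows scaled to unit length. Then $H(s)=-\log|\det O(s)|\ge0$ by Hadamard's inequality. Put $m=EH(s)$. It is enough to prove that $\log|\det G|\le Cm$. Since $G$ is normalized, $|\det G|\le p!$, so we may assume that $m$ is smaller than a suitable constant.

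Call a value $s$ {\it good} if $H(s)\le2m/\delta'$. The good values have probability at least $1-\delta'/2$. For a good $s$, the eigenvalues $\lambda_k$ of $OO'$ satisfy $\sum_k(\lambda_k-1-\log\lambda_k)=2H(s)\le Cm$. Hence $\|OO'-I_p\|\le C\sqrt m$ and $\|O^{-1}-O'\|\le C\sqrt m$.

The products $O_{kj}(O^{-1})_{jk}$, which form the relative gain array of \citet{Bristol}, are unchanged by scaling rows and columns. They therefore do not depend on $s$. For two good values $s$ and $\tilde s$, with matrices $O$ and $\tilde O$, it follows that $|O_{kj}^2-\tilde O_{kj}^2|\le C\sqrt m\,(|O_{kj}|+|\tilde O_{kj}|)$. The two elements have the same sign, so
\begin{equation}\label{close}
|O_{kj}-\tilde O_{kj}|\le C\sqrt m .
\end{equation}

Fix a good $s$ and a row $k$. Choose $i=i(k)$ with $|O_{ki}|\ge p^{-1/2}$, and let $j\ne i$. The assumption with $\ell=\log(s_j/s_i)$ provides a good $\tilde s$ with $|\log(\tilde s_j/\tilde s_i)-\ell|\ge\delta'$. Then
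\[
\tilde O_{kj}/\tilde O_{ki}=r\,O_{kj}/O_{ki}\qquad\text{with}\quad|r-1|\ge1-e^{-\delta'/2}.
\]
By (\ref{close}) the two ratios differ by at most $C\sqrt m$, so $|O_{kj}|\le C\sqrt m$. Consequently $O_{k,i(k)}^2\ge1-Cm$ for every $k$, and $k\mapsto i(k)$ is a permutation because the rows are nearly orthogonal. The diagonal product of $G$ is maximal, and hence so is that of $O$. We conclude that
\[
|\det G|=\frac{|\det O|}{\prod_k|O_{kk}|}\le\frac1{\prod_k|O_{k,i(k)}|}\le1+Cm.\qedhere
\]
\end{proof}

Fix $i$. For $g\in\mathbb R^p$ with $g_i=1$, let $v_b$ be the vector with components $v_{jb}=g_j\rho_{ijb}^{1/2}$, and put
\[
y_b=|v_b-e_i|^2=|v_b|^2-1,\qquad W_i(g)=\sum_b\log(1+y_b),\qquad L_i(g)=\sum_b\log\frac{|\xi_bv_b|}{|\xi_be_i|}.
\]
If the normalized form $G$ of $\Gamma\Omega$ has rows $G_1,\dots,G_p$, then
\begin{equation}\label{decomp}
Q(\Gamma)-Q(\Omega^{-1})=\sum_iL_i(G_i)-B\log|\det G| .
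\end{equation}
Our loss function is $W(G)=\sum_iW_i(G_i)$. It controls the errors through the inequality
\begin{equation}\label{growth}
\sum_{j\ne i}\tilde\kappa_{ij}g_j^2=\sum_by_b\le C(1+W_i)^{2a+1}e^{W_i/B}.
\end{equation}
To prove it, let $y^*=\max_by_b$ and $k=\min(B,\lfloor W_i\rfloor+1)$. By (\ref{rho}), the $k$ bands nearest to the maximum have $y_b\ge cy^*k^{-2a}$. Thus $W_i\ge k\log(1+cy^*k^{-2a})$, and so $y^*\le C(1+W_i)^{2a}e^{W_i/B}$. Now use $y_b\le(1+y^*)\log(1+y_b)$.

\begin{lemma}\label{mean}
For every nonrandom normalized $G$, $\ \sum_iEL_i(G_i)-B\log|\det G|\ge c_0W(G)$, where $c_0>0$ is a constant.
\end{lemma}

\begin{proof}
Suppose first that the sources are Gaussian. Put $\Sigma_{jb}=\Cov(Z_{jb})$ and let $\zeta\sim N_n(0,I_n)$. The vector $Z_bg$ is normal with covariance matrix $\sum_jg_j^2\Sigma_{jb}$, so $|Z_bg|^2$ has the same law as $\sum_jg_j^2\,\zeta'\Sigma_{jb}\zeta$. Choose $b$ uniformly at random, independently of $\zeta$, and put $s_j=\zeta'\Sigma_{jb}\zeta$. The left side in the lemma is then exactly $B\,EH(s)$.

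If a symmetric $n\times n$ matrix $D$ has nonnegative trace, then $P(\zeta'D\zeta\ge0)\ge1/n$, because at least one vector of a uniformly random orthonormal basis gives a nonnegative value of the form. Apply this to $\Sigma_{jb}-e^{\ell+\delta}\Sigma_{ib}$ or to $e^{\ell-\delta}\Sigma_{ib}-\Sigma_{jb}$ in the bands given by (A5). It follows that $s$ satisfies the assumption of Lemma~\ref{hadamard} with $\delta'=\delta/n$. By Lemma~\ref{bands}, $s_j/s_i\ge c\rho_{ijb}$. As $\log(1+cy)\ge c\log(1+y)$ for $c\le1$, the Gaussian case follows.

In the general case, let $\xi_b^\circ$ be formed with the same filters from Gaussian innovations, and put $D_b(v)=E\log|\xi_bv|-E\log|\xi_b^\circ v|$. This function is homogeneous of degree zero, and by Lemma~\ref{moments}(i) it may be differentiated twice under the expectation. Let $\omega_T$ be the supremum of $|D_b(v)|+\|\nabla^2D_b(v)\|$ over $|v|=1$, all bands and all filters that satisfy (A4).

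We claim that $\omega_T\to0$. Along any sequence of filters, bands and vectors with $T\to\infty$, pass to a subsequence on which $v$ and the covariance matrix of $\xi_b$ converge. Since $\sum_ta_b(t)^{3/2}\le CT^{-1/2}$, Lyapunov's theorem shows that $\xi_b$ and $\xi_b^\circ$ have the same normal limit, which is nondegenerate by Lemma~\ref{bands}. The integrands are continuous at full rank matrices and uniformly integrable by Lemma~\ref{moments}(i). The claim follows.

For $j\ne i$, (A2) gives $E(\xi_{jb}\mid\xi_{ib})=0$. Hence $E(\xi_{ib}'\xi_{jb}/|\xi_{ib}|^2)=0$, and the same holds for $\xi_b^\circ$. Thus $\nabla D_b(e_i)=0$, and
\[
|D_b(v_b)-D_b(e_i)|\le C\omega_T\min(1,y_b)\le C\omega_T\log(1+y_b).
\]
The left side in the lemma therefore differs from its Gaussian value by at most $C\omega_TW(G)$.
\end{proof}

\begin{lemma}\label{fluct}
For all $\tau,\alpha>0$ there is a constant $t_0$ such that, with probability at least $1-\alpha$,
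\[
|L_i(g)-EL_i(g)|\le\tau W_i(g)+t_0\qquad\text{for all }g\text{ with }g_i=1 .
\]
\end{lemma}

\begin{proof}
Let $F(\xi,v)=\log|\xi v|-\log|v|-\log|\xi e_i|$. This function is homogeneous of degree zero in $v$, and $F(\xi,e_i)=0$. The process in the lemma is
\[
Y=\sum_b\{F(\xi_b,v_b)-EF(\xi_b,v_b)\}.
\]
Since $|F|\le CU$, we have $E\sup_g|Y|\le CB$. So there is a constant $M$ such that $\sup_g|Y|\le\tau MB$ with probability at least $1-\alpha/2$. This settles all $g$ with $W_i(g)\ge MB$.

For the other $g$, use the coordinates $u_j$, $j\ne i$, defined by $g_j=\tilde\kappa_{ij}^{-1/2}\sinh u_j$. Then
\[
\partial v_{jb}/\partial u_j=(\nu_{ijb}+v_{jb}^2)^{1/2}\le|v_b| .
\]
For a set $S$ of indices $j\ne i$, let $\partial_S$ denote one differentiation with respect to each $u_j$, $j\in S$. We claim that $\xi\mapsto\partial_SF(\xi,v_b)$ satisfies the assumption of Lemma~\ref{moments}(ii) with
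\[
\beta_b^2=C\Big\{\sum_{j\ne i}\nu_{ijb}+\min(1,y_b)\Big\}.
\]
For empty $S$, this follows from $F(\xi,e_i)=0$ and the mean value theorem if $y_b\le1$, and from homogeneity otherwise. For nonempty $S$, homogeneity bounds the function and its first two derivatives in $\xi$ by
\[
CU(\xi)\prod_{j\in S}\frac{(\nu_{ijb}+v_{jb}^2)^{1/2}}{|v_b|},
\]
and each factor is at most $\min\{1,(\nu_{ijb}+y_b)^{1/2}\}$. The claim follows. As $\sum_b\nu_{ijb}=1$, we obtain $E(\partial_SY)^2\le C(1+W_i)$ at every point.

Divide the $u$-space into closed unit cubes $\mathcal C$, and let $W_{\mathcal C}$ be the minimum of $W_i$ on $\mathcal C$. Since $\sinh^2(|u|+1)\le C(1+\sinh^2u)$, we have $W_i\le C(1+W_{\mathcal C})$ on $\mathcal C$. The fundamental theorem of calculus, applied in each coordinate, gives $\sup_{\mathcal C}|Y|\le\sum_S\int_{\mathcal C}|\partial_SY|$. Hence
\[
E\sup_{\mathcal C}Y^2\le C(1+W_{\mathcal C}).
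\]
By (\ref{growth}), at most $C_M(l+1)^{p-1}$ cubes satisfy both $W_{\mathcal C}<MB$ and $2^l\le1+W_{\mathcal C}<2^{l+1}$. The probability that $\sup_{\mathcal C}|Y|>\tau W_{\mathcal C}+t_0$ for some cube with $W_{\mathcal C}<MB$ is therefore at most
\[
C_M\sum_{l=0}^\infty\frac{(l+1)^{p-1}2^l}{\{\tau(2^l-1)+t_0\}^2}.
\]
This is below $\alpha/2$ for large $t_0$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Apply Lemma~\ref{fluct} to each row, with $\tau=c_0/2$ and with $\alpha/p$ in place of $\alpha$. By (\ref{decomp}) and Lemma~\ref{mean}, with probability at least $1-\alpha$,
\[
0\ge Q(\hat\Gamma)-Q(\Omega^{-1})\ge\tfrac12c_0W(\hat G)-pt_0 .
\]
On this event $W(\hat G)\le C$. Then (\ref{growth}) and (\ref{rho}) give $\kappa_{ij}\hat G_{ij}^2\le C$ for all $i\ne j$. \qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{fixed}}

\medskip\noindent
We verify (A5). Let $b(\theta)$ be a band nearest to $\theta\in(0,\pi)$. By orthonormality and (\ref{decay}), $d_{j,b(\theta)}/n\to f_j(\theta)$ at every Lebesgue point of $f_j$. The densities $f_i$ and $f_j$ are different and have the same integral. So, for some $\delta>0$, both $\{f_j>e^\delta f_i\}$ and $\{f_i>e^\delta f_j\}$ have positive measure. For large $T$, a fixed fraction of the bands then has $\log\rho_{ijb}\ge\delta$, and another fixed fraction has $\log\rho_{ijb}\le-\delta$. Every $\ell$ is at distance at least $\delta$ from one of these two groups, which gives (A5) after decreasing $\delta$. The last two claims follow from Lemma~\ref{size} and Fatou's lemma, since $\bar f_j\to f_j$ almost everywhere. \qed

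\bigskip
\noindent{\bf Proof of Theorem~\ref{lower}}

\medskip\noindent
Write $z_j$ for the $T$-vector of source $j$, and put $\varepsilon=\kappa_{ij}^{-1/2}$. Under $\Omega_1$, the series $\Omega_0^{-1}x_t$ has $z_i+\varepsilon z_j$ in place of $z_i$. Conditioning on $z_j$ shows that the Kullback--Leibler divergence between the two laws is $\varepsilon^2E(z_j'\Sigma_i^{-1}z_j)/2=1/2$. By Pinsker's inequality their total variation distance is at most $1/2$.

We have $\hat\gamma'\Omega_1e_i=\hat\gamma'\Omega_0e_i$ and $\hat\gamma'\Omega_1e_j=\hat\gamma'\Omega_0e_j+\varepsilon\hat\gamma'\Omega_0e_i$. The complements of the two events in the theorem are therefore disjoint, and the sum of their probabilities is at most $3/2$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{impossible}}

\medskip\noindent
Here $x_1,x_2,z_1,z_2$ denote the component series as $T$-vectors, so that $x_2=z_2$ and $x_1=z_1+\tau T^{-1/2}z_2$. Direct calculation gives $M^2T\le\kappa_{12}\le(M^2+2)T$. If $r$ is known, take $q=q_{3-r}$. Then $q'x_1/q'x_2$ estimates $\tau T^{-1/2}$ with error $q'z_1/q'z_2=O_p(M^{-1}T^{-1/2})$.

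Now let $r$ and $\tau$ be independent and uniform on $\{1,2\}$ and $[-1,1]$. Let $\Pi$ be the projection on the orthogonal complement of $q_1$ and $q_2$. With probability at least $c$, both numbers $a_l=q_l'z_2/(M\sqrt T)$ lie in $[1,2]$ and $|\Pi z_2|^2\le CT$. Condition on such a $z_2$.

The rest of the data consists of $y_l=q_l'x_1/(Ma_l)$, $l=1,2$, and $\Pi x_1$, which are independent and normal given $(r,\tau)$. Both $y_1$ and $y_2$ have mean $\tau$. The standard deviation of $y_r$ lies in $[1/2,2]$, and that of $y_{3-r}$ is at most $1/M$. The law of $\Pi x_1$ is $N(\tau T^{-1/2}\Pi z_2,\Pi)$, and its mean has bounded length. Its density with respect to $N(0,\Pi)$ is therefore at least $c$, for all $|\tau|\le1$, on a set $\mathcal A$ of $N(0,\Pi)$-probability $1/2$.

For each $r$, consider the law of $(y_1,y_2,\Pi x_1)$ restricted to the event $|\tau-y_{3-r}|\le1/M$. Integration over $\tau$ shows that, on
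\[
[1/4,1/2]\times[-1/2,-1/4]\times\mathcal A,
\]
it has density at least $c$ with respect to the product of Lebesgue measure and $N(0,\Pi)$. At each point of this set, any estimate $\hat\tau$ is at distance at least $1/4$ from $y_1$ or from $y_2$. Hence $P(|\hat\tau-\tau|\ge1/8)\ge c$. Apply this to $\hat\tau=-\sqrt T\hat\gamma_2/\hat\gamma_1$, where $\hat\gamma=(\hat\gamma_1,\hat\gamma_2)'$, and use $\kappa_{12}\ge M^2T$. If $\hat\gamma_1=0$, the event in the theorem holds trivially. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{sobi}}

\medskip\noindent
The zeros of $f_1$ and $f_2$ are at different frequencies, so $\Delta_{12}=\Delta_{21}=m$. The first claim follows from Corollary~\ref{rates}. For the second, let $S=T^{-1}\sum_tz_tz_t'$, so that $S\to_pI_2$. The constraint reads
\[
S_{12}(1+\hat G_{12}\hat G_{21})+\hat G_{21}S_{11}+\hat G_{12}S_{22}=0 .
\]
With probability tending to one, this implies $|\hat G_{12}|+|\hat G_{21}|\ge\frac12\min(1,|S_{12}|)$.

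Let $\mathbf1$ be the $T$-vector of ones. By the Cauchy--Schwarz inequality and (\ref{christoffel}), $\Sigma_j\ge\mathbf1\mathbf1'/K_j(0)\ge cT^{2\mu-1}\mathbf1\mathbf1'$ for $j=1,2$. Given the first source, $S_{12}$ is therefore centered normal with variance at least $cT^{2\mu-3}(\sum_tz_{t1})^2$. The sum $\sum_tz_{t1}$ is normal with variance at least $cT^{2\mu+1}$. Hence $T^{1-2\mu}|S_{12}|$ is bounded away from zero in probability. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{clt}}

\medskip\noindent
We write $\sim$ when a ratio tends to one. By (A6), $\bar f_j\sim f_j$ uniformly. With (A4), this gives for large $R$, uniformly in $\theta_0$,
\begin{equation}\label{flat}
T\int(1+T|\theta-\theta_0|)^{-R}\,\big|\{f_j(\theta)/f_j(\theta_0)\}^{\pm1}-1\big|\,d\theta\to0 .
\end{equation}

We first evaluate $\kappa_{ij}$. For a smooth compactly supported $H$, put $J_H(\theta)=\sum_tH(t/T)e^{\ii t(\theta-\theta_0)}$. If $H$ is supported in $(0,1)$, the choice $q=J_H$ and (\ref{flat}) give
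\[
K_j(\theta_0)f_j(\theta_0)/T\ge\textstyle(\int_{\mathbb R}H)^2/\int_{\mathbb R}H^2-o(1).
\]
If $H=1$ on $[0,1]$, then every $q$ satisfies $|q(\theta_0)|=|(2\pi)^{-1}\int q\overline{J_H}|\le\|q\|_{f_j}\|J_H\|_{1/f_j}$, so that
\[
K_j(\theta_0)f_j(\theta_0)/T\le\textstyle\int_{\mathbb R}H^2+o(1).
\]
Letting $H$ approach the indicator of $[0,1]$ shows that $K_j\sim T/f_j$ uniformly. Hence $\kappa_{ij}\sim T\phi_{ij}$.

Next, with $Y_k$ as in Lemma~\ref{bands}, orthonormality gives
\[
\Cov(Y_k,Y_l)-f_j(\theta_k)1\{k=l\}=\frac1{2\pi}\int\hat w_k\overline{\hat w_l}\,\{f_j-f_j(\theta_k)\}.
\]
By (\ref{decay}), (\ref{flat}) and (A4), this is uniformly $o(1)$ times the right side of (\ref{cov}). Thus $d_{jb}\sim nf_j(\theta_k)$, and the covariance matrix $\mathcal R$ of the whole array $(\sqrt n\,\xi_b)_b$ satisfies $\|\mathcal R-I\|\to0$. By (A6), it also follows that $\tilde\kappa_{ij}\sim B\phi_{ij}$ and $\max_b\nu_{ijb}\to0$. Put $r_{ij}=B(\tilde\kappa_{ij}\tilde\kappa_{ji})^{-1/2}$. By (A5),
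\[
\phi_{ij}\phi_{ji}\sim r_{ij}^{-2}=B^{-2}\sum_{b,b'}\cosh\log(\rho_{ijb}/\rho_{ijb'})\ge1+\delta(\cosh\delta-1).
\]

We now expand the estimating equations. Some band has $\nu_{ijb}\le p^2/B$ for all $i\ne j$. Rescale the sources so that their powers in this band are equal, which does not affect the claim. Then $\tilde\kappa_{ij}\ge B/p^2$, and Theorem~\ref{main} gives
\[
t_{ij}:=\tilde\kappa_{ij}^{1/2}\hat G_{ij}=O_p(1),\qquad(\hat G^{-1})_{ji}=-\hat G_{ji}+O_p(1/T).
\]
For $j,l\ne i$, the first and second derivatives of $\log|\xi v|$ at $v=e_i$ are
\[
\psi_{ij}(\xi)=\frac{\xi_i'\xi_j}{|\xi_i|^2},\qquad
\chi_{ijl}(\xi)=\frac{\xi_j'\xi_l}{|\xi_i|^2}-\frac{2(\xi_i'\xi_j)(\xi_i'\xi_l)}{|\xi_i|^4},
\]
where $\xi_j$ now denotes the $j$th column of $\xi$. Differentiate (\ref{decomp}) with respect to $G_{ij}$ at $\hat G$ and divide by $\tilde\kappa_{ij}^{1/2}$. The third derivatives are bounded by $CU$ and contribute $O_p(\max_b\nu_{ijb}^{1/2})$. With $S_{ij}=\sum_b\nu_{ijb}^{1/2}\psi_{ij}(\xi_b)$, we obtain
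\begin{equation}\label{esteq}
S_{ij}+\sum_{l\ne i}t_{il}\sum_b(\nu_{ijb}\nu_{ilb})^{1/2}\chi_{ijl}(\xi_b)+r_{ij}t_{ji}=o_p(1).
\end{equation}

Write the array $(\sqrt n\,\xi_b)_b$ as $\mathcal R^{1/2}\zeta$, where $\zeta=(\zeta_b)_b$ has independent standard normal entries. Then $\max_bE\|\sqrt n\,\xi_b-\zeta_b\|^2\to0$. The functions $\psi_{ij}$ and $\chi_{ijl}$ are scale invariant. By continuity and Lemma~\ref{moments}(i), uniformly in $b$,
\[
E|\chi_{ijl}(\xi_b)-\chi_{ijl}(\zeta_b)|\to0,\qquad
E|\nabla\psi_{ij}(\sqrt n\,\xi_b)-\nabla\psi_{ij}(\zeta_b)|^2\to0 .
\]
Since $E\chi_{ijl}(\zeta_b)=1\{j=l\}$ and the $\zeta_b$ are independent, the inner sum in (\ref{esteq}) converges in probability to $1\{j=l\}$.

Let $S_{ij}^\circ$ be $S_{ij}$ with $\zeta_b$ in place of $\xi_b$. The difference $S_{ij}-S_{ij}^\circ$ has mean zero. Its gradient with respect to $\zeta$ tends to zero in mean square, by the last display and $\|\mathcal R-I\|\to0$. The Gaussian Poincar\'e inequality shows that the difference is $o_p(1)$. Solving the equations (\ref{esteq}) for $(i,j)$ and $(j,i)$, with $r=r_{ij}$, we find
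\[
t_{ij}=-\frac{S_{ij}^\circ-rS_{ji}^\circ}{1-r^2}+o_p(1).
\]
Here $\Var S_{ij}^\circ=\Var S_{ji}^\circ=1/(n-2)$ and $\Cov(S_{ij}^\circ,S_{ji}^\circ)=r/n$. The leading term is a sum of independent variables, and by Lyapunov's theorem it is asymptotically normal with variance
\[
\frac1{(n-2)(1-r^2)}\left(1+\frac{4r^2}{n(1-r^2)}\right).
\]
The theorem follows, because $\kappa_{ij}/\tilde\kappa_{ij}\to n(1+2\eta)$, $V_{ij}\sim1/\{\kappa_{ij}(1-r^2)\}$ and $r^2\sim1/(\phi_{ij}\phi_{ji})$. \qed

\end{document}
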